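\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{On squares of convex-cyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Berm\'udez, Bonilla and Feldman: on $c_0\oplus c_0$ and on $\ell^p\oplus\ell^p$, $1\le p<\infty$, there is a convex-cyclic operator $S$ with $\sigma_p(S^*)=\emptyset$ which is not weakly hypercyclic and whose square is not even cyclic. The operator is given by an explicit formula, and no hypercyclic operator enters the proof. We also show that every separable infinite dimensional complex Banach space supports a convex-cyclic operator whose square is not convex-cyclic and whose adjoint has no eigenvalues.
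\end{abstract}

\maketitle

\section{Introduction}

Let $L(X)$ be the algebra of bounded operators on a real or complex Banach space $X$. For $T\in L(X)$ and $x\in X$ write $Orb(T,x)=\{T^nx:n\ge0\}$. The vector $x$ is \emph{cyclic} for $T$ if this set has dense linear span, \emph{convex-cyclic} if it has dense convex hull, and \emph{(weakly) hypercyclic} if it is itself (weakly) dense. An operator having such a vector is given the same name. A \emph{convex polynomial} is a polynomial whose coefficients are non-negative and add up to one, so that $co(Orb(T,x))$ consists of the vectors $p(T)x$ with $p$ convex.

Weakly hypercyclic operators are convex-cyclic, and their powers are again weakly hypercyclic \cite{BoFe}. Rezaei \cite{Rezaei} raised the following two questions.

\begin{question}
In infinite dimensions, does convex-cyclicity imply weak hypercyclicity?
\end{question}

\begin{question}
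Does convex-cyclicity pass from an operator to its powers?
\end{question}

Le\'on-Saavedra and Romero de la Rosa \cite{LeRo} found a counterexample whose adjoint has an eigenvalue. Berm\'udez, Bonilla and Feldman \cite[Section 3]{BBF} proved that both answers remain negative when the adjoint has empty point spectrum, on $c_0\oplus c_0$ and on every $\ell^p\oplus\ell^p$, $1\le p<\infty$. This is the theorem that we reprove here, as Theorem \ref{main}.

The example in \cite{BBF} is $T\oplus -T$, where $T$ is hypercyclic and $T\oplus T$ is not. The existence of such a $T$ was a long-standing problem, solved by de la Rosa and Read \cite{RoRe} and, on the classical spaces, by Bayart and Matheron \cite{BaMa}. The verification also uses theorems of Grivaux \cite{Grivaux}, Bayart and Costakis \cite{BaCo}, and Bourdon and Feldman \cite{BoFe}. We need none of these results. Our operator is
$$
S(u,v)=(Tv,u),\qquad
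T=\begin{cases} W-3I &\text{for real scalars,}\\ i\sqrt3\,(I+W)&\text{for complex scalars,}\end{cases}
$$
where $W$ is the bilateral shift $We_n=2^{-|n|-6}e_{n+1}$. The tools are one polynomial identity, the geometric and binomial series, and Baire's theorem.

Several ingredients have a history. Conditions under which cyclic vectors are automatically convex-cyclic were given by Feldman and McGuire for matrices \cite{FM1} and for real multiplication operators \cite{FM2}. The latter operators have positive squares, so \cite[Theorem 7.1]{FM2} already yields a counterexample on real Hilbert space. Recently Badea, Calderaro, Noor and Viana Reis \cite[Theorem A and Corollary 3.8]{BCNV} obtained a general spectral condition of this kind from the theorems of Hahn--Banach, Pringsheim and Liouville, and applied it to quasinilpotent perturbations of scalars. Their condition covers our $T$. Thus the contribution of Section 2 is its proof, in which a short recursion replaces duality and function theory. The cyclicity of quasinilpotent bilateral shifts is due to Shkarin \cite[Corollary 1.5]{Shkarin}, and we give a short form of his argument. The use of a bilinear form to show that $T\oplus T$ is not cyclic is a known device, applied to shifts in \cite[Section 2]{Shkarin}. The plan of making $S^2$ a non-cyclic direct sum, and the averaging of even and odd powers, come from \cite{BBF}.

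Section 2 deals with convex polynomials and Section 3 with the shift $W$. In Section 4 we deduce the theorem. Section 5, which is not needed for that proof, carries the construction to other Banach spaces.

\section{From cyclic vectors to convex-cyclic vectors}

For $T\in L(X)$, let $K(T)$ be the closure in operator norm of the set $\{p(T): p \text{ is a convex polynomial}\}$. This is a closed convex set of commuting operators which contains $I$ and $T$. It is closed under multiplication, because a product of convex polynomials is convex.

\begin{proposition}\label{algebra}
If some $R\in K(T)$ satisfies $\|R+3I\|\le 1/3$, then $K(T)$ is an algebra over $\mathbb R$.
\end{proposition}

\begin{proof}
Define
$$
A_0=R,\qquad A_{k+1}=\frac{8R+3A_k^3+RA_k^3}{12}\;.
$$
Since $8+3+1=12$, every $A_k$ belongs to $K(T)$. Moreover,
$$
A_{k+1}+2I=\frac{(R+3I)(A_k^3+8I)}{12}
=\frac{(R+3I)(A_k^2-2A_k+4I)}{12}\,(A_k+2I)\;.
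$$
We have $\|A_0+2I\|\le2$. Whenever $\|A_k+2I\|\le 2$ we have $\|A_k\|\le4$, and so
$$
\|A_{k+1}+2I\|\le\frac{16+8+4}{36}\,\|A_k+2I\|=\frac79\,\|A_k+2I\|\;.
$$
Hence $A_k\to-2I$, and $-2I\in K(T)$. Then $K(T)$ contains all the powers $(-2)^nI$ and, by convexity, $tI$ for every $t\in\mathbb R$. For $A,A'\in K(T)$ it therefore contains $tA=(tI)A$ and $A+A'=(2I)\frac{A+A'}{2}$.
\end{proof}

\begin{corollary}\label{transfer}
Let $W\in L(X)$ with $\|W\|\le1/20$. Put $T=W-3I$ if $X$ is real, and $T=i\sqrt3\,(I+W)$ if $X$ is complex. Then every cyclic vector for $W$ is a convex-cyclic vector for $T$.
\end{corollary}

\begin{proof}
It is enough to show that $K(T)$ contains every polynomial in $W$. In the real case this is immediate from Proposition \ref{algebra} with $R=T$.

In the complex case let $E=2W+W^2$. Then $\|E\|\le1/9$ and $T^2+3I=-3E$. By Proposition \ref{algebra} with $R=T^2$, the set $K(T)$ is a closed real algebra. So it contains $E$, and also
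$$
\sum_{k=0}^\infty\binom{-1/2}{k}E^k=(I+W)^{-1}\;.
$$
(This is the identity $(1+2z+z^2)^{-1/2}=(1+z)^{-1}$. The series may be rearranged in powers of $W$ because $2\|W\|+\|W\|^2<1$.) Thus $iI=T(I+W)^{-1}/\sqrt3\in K(T)$. It follows that $K(T)$ is a complex algebra, and it contains $I$ and $W=T/(i\sqrt3)-I$.
\end{proof}

\section{A cyclic shift with a symmetry}

Let $X$ be $c_0(\mathbb Z)$ or $\ell^p(\mathbb Z)$, $1\le p<\infty$, with unit vectors $e_n$. Put $w_n=2^{-|n|-6}$ and, for $u=(u_n)$ and $v=(v_n)$ in $X$, define
\begin{equation}\label{defs}
Wu=\sum_{n\in\mathbb Z}w_nu_ne_{n+1}\;,\qquad B(u,v)=\sum_{n\in\mathbb Z}w_nu_nv_{-n}\;.
\end{equation}
Then $\|W\|\le1/20$. Since $(w_n)$ is summable, even and positive, $B$ is a bounded symmetric bilinear form, and $B(\cdot,v)\ne0$ whenever $v\neq0$.

\begin{proposition}\label{shift}
The operator $W$ has the following properties.
\begin{enumerate}
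\item $W$ is quasinilpotent and $\sigma_p(W^*)=\emptyset$.
\item $B(Wu,v)=B(u,Wv)$ for all $u,v\in X$.
\item $W$ is cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The absolute values of $k$ consecutive integers add up to at least $(k^2-1)/4$. Hence
$$
\|W^k\|=\sup_n\, w_nw_{n+1}\cdots w_{n+k-1}\le 2^{-k^2/4}\;,
$$
and $\|W^k\|^{1/k}\to0$. The only possible eigenvalue of $W^*$ is therefore $0$. It is excluded because the range of $W$ contains every $e_n$ and so is dense.

(2) Both sides are equal to $\sum_{j+k=-1}w_jw_ku_jv_k$.

(3) For a nonempty open set $V\subseteq X$, let $G_V$ be the open set of those $x$ such that $p(W)x\in V$ for some polynomial $p$. A vector which lies in $G_V$ for all $V$ in a countable base is cyclic. By Baire's theorem, it suffices to show that $G_V$ meets every nonempty open set $U$.

Choose finitely supported vectors $u\in U$ and $v\in V$, an integer $m$ smaller than every index in their supports, and $\varepsilon>0$ such that $x=u+\varepsilon e_m\in U$. Since $W^je_m$ is a non-zero multiple of $e_{m+j}$, we can write
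$$
x=\varepsilon(I-Q)e_m\;,\qquad v=r(W)e_m\;,
$$
where $r$ is a polynomial and $Q$ is a polynomial in $W$ without constant term. By (1), $Q^k\to0$. Thus
$$
\varepsilon^{-1}r(W)(I+Q+\cdots+Q^{k-1})x=v-Q^kv\longrightarrow v\;,
$$
and $x\in G_V$.
\end{proof}

\section{A convex-cyclic operator with a non-cyclic square}

\begin{theorem}[Berm\'udez, Bonilla and Feldman]\label{main}
Let $X$ be $c_0(\mathbb N)$ or $\ell^p(\mathbb N)$, $1\le p<\infty$, over the real or complex numbers. There is a convex-cyclic operator $S$ on $X\oplus X$ such that $\sigma_p(S^*)=\emptyset$, $S$ is not weakly hypercyclic, and $S^2$ is not cyclic. In particular, $S^2$ is not convex-cyclic.
\end{theorem}

\begin{proof}
Index the coordinates by $\mathbb Z$. Take $W$ and $B$ from \eqref{defs} and $T$ from Corollary \ref{transfer}, and set
$$
S(u,v)=(Tv,u)\;,\qquad\text{so that}\qquad S^2=T\oplus T\;.
$$
We have $T=aI+bW$ with $a,b\ne0$. By Proposition \ref{shift}(1), $T$ is invertible and $T^*$ has no eigenvalues. Hence $S$ is invertible, and $S^*$ has no eigenvalues because its square $T^*\oplus T^*$ has none.

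By Proposition \ref{shift}(3) and Corollary \ref{transfer}, $T$ has a convex-cyclic vector $x_0$. The orbit of $(x_0,0)$ under $S$ consists of the vectors $(T^nx_0,0)$ and $(0,T^nx_0)$. Its convex hull contains $\frac12(p(T)x_0,q(T)x_0)$ for all convex polynomials $p$ and $q$, and so it is dense. Thus $S$ is convex-cyclic.

Now let $(x,y)$ be any non-zero vector. The functional
$$
f(u,v)=B(u,y)-B(x,v)
$$
is continuous and non-zero, and $f(T^nx,T^ny)=0$ for all $n\ge0$ by Proposition \ref{shift}(2). So the orbit of $(x,y)$ under $S^2$ lies in the closed hyperplane $H=\ker f$, and $S^2$ is not cyclic. The orbit of $(x,y)$ under $S$ lies in $H\cup S(H)$. This union of two closed hyperplanes is weakly closed and is not the whole space. Hence $S$ is not weakly hypercyclic.
\end{proof}

\section{Arbitrary separable Banach spaces}

Question 6 in the final section of \cite{BBF} asks whether each separable Banach space carries a convex-cyclic operator whose square is not convex-cyclic. To treat it we replace the unit vectors by the following system.

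\begin{theorem}[\cite{OP}]\label{OP}
In every separable infinite dimensional Banach space $X$ there are unit vectors $e_n$ and functionals $e_n^*\in X^*$, $n\in\mathbb Z$, such that $e_n^*(e_m)=\delta_{nm}$, the $e_n$ have dense linear span, the $e_n^*$ separate points, and $M=\sup_n\|e_n^*\|<\infty$.
\end{theorem}

\begin{theorem}\label{general}
Let $X$ be a separable infinite dimensional Banach space.
\begin{enumerate}
\item The conclusion of Theorem \ref{main} holds on $X\oplus X$.
\item If $X$ is complex, there is a convex-cyclic operator $T$ on $X$ itself such that $\sigma_p(T^*)=\emptyset$, $T$ is not weakly hypercyclic, and $T^2$ is not convex-cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) With the system of Theorem \ref{OP}, define $W$ and $B$ by \eqref{defs}, where now $u_n=e_n^*(u)$ and $w_n=2^{-|n|-6}/M$. Note that $M\ge1$. Then $\|W\|\le M\sum_nw_n=3/64<1/20$ and
$$
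\|W^k\|\le M\sum_n w_nw_{n+1}\cdots w_{n+k-1}\le2^{-(k-1)^2/4}\;.
$$
The rest of Sections 3 and 4 applies without change, a finitely supported vector being a finite linear combination of the $e_n$.

(2) Let $T=i\sqrt3\,(I+W)$. As before, $T$ is convex-cyclic and $\sigma_p(T^*)=\emptyset$. The Hermitian form $[u,v]=\sum_nw_nu_n\overline{v_{-n}}$ satisfies
$$
[Wu,v]=\sum_{j+k=-1}w_jw_ku_j\overline{v_k}=[u,Wv]\;,
$$
so $[(I+W)^nx,x]$ is real for all $x$ and $n$. For $x\ne0$, the non-zero continuous functional $g=[\,\cdot\,,x]$ therefore satisfies $g(T^nx)\in i^n\mathbb R$. Hence
$$
g(co(Orb(T^2,x)))\subseteq\mathbb R\qquad\text{and}\qquad g(Orb(T,x))\subseteq\mathbb R\cup i\mathbb R\;.
$$
Neither set is dense in $\mathbb C$. So $x$ is neither convex-cyclic for $T^2$ nor weakly hypercyclic for $T$.
\end{proof}

\section{An Open Question}

Convex hulls and the weak topology do not change when a complex space is regarded as a real one. So Theorem \ref{general}(2) also applies to every separable infinite dimensional real space that admits a complex structure. Our argument does not reach the remaining real spaces.

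\begin{question}
Does every separable infinite dimensional real Banach space support a convex-cyclic operator $T$ with $\sigma_p(T^*)=\emptyset$ whose square is not convex-cyclic?
\end{question}

\end{document}
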